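\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ML}{\textup{\textsc{Min-2-Lin}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cl}{cl}
\newcommand{\pb}[4]{\begin{center}\fbox{\parbox{0.94\textwidth}{#1\\[3pt]
\textsc{Instance:} #2\\ \textsc{Parameter:} #3\\ \textsc{Question:} #4}}\end{center}}

\title{A Dichotomy for Almost Consistent Linear Systems\\ over Finitely Generated Rings}
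\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem $\ML(R)$ asks whether a system of two-variable linear equations over a commutative ring $R$ becomes consistent after $k$ deletions. It is known to be fixed-parameter tractable over Euclidean domains, over domains with a certain Helly property, and over the integers modulo a prime power. We determine its parameterized complexity for every finitely generated algebra over $\ZZ$ or $\QQ$. The problem is fixed-parameter tractable if two conditions hold. The localization at each non-maximal prime must be a field, and it must be impossible to turn the pair $(1,0)$ into $(0,1)$ by introducing and cancelling common factors while avoiding $(0,0)$. In every other case the problem is W[1]-hard. In particular, a finitely generated domain is on the tractable side exactly when its Krull dimension is at most one. The main tool is an exchange lemma, which assembles one member of any large family of near-solutions from parts of the others.
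\end{abstract}

\tableofcontents

\section{Introduction}

A linear system without a solution may be close to one that has a solution, and the number of equations that must be discarded measures the distance. Dabrowski, Jonsson, Ordyniak, Osipov and Wahlstr\"om~\cite{source} took this number as the parameter. They showed that three variables per equation give a W[1]-hard problem over every nonzero ring, whereas with two variables the answer depends on the ring. Their main theorem is an fpt algorithm for effective Euclidean domains. They also found hard rings, such as $\ZZ/6\ZZ$, and left the position of the border open. We locate it for all finitely generated algebras over $\ZZ$ or $\QQ$.

\medskip\noindent\textbf{Background.}
The problem is the following.

\pb{$\ML(R)$}{A system $S$ of equations $ax+by=e$ over $R$ with positive integer weights, and an integer $k$.}{$k$.}{Can $S$ be made consistent by deleting equations of total weight at most $k$?}

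The journal version~\cite{journal} of~\cite{source} extends the algorithm to domains with a Helly property, a class that includes the Pr\"ufer domains. For finite rings, the same authors gave fpt approximation algorithms and lower bounds, including a lower bound for rings with incomparable annihilators~\cite{finite}. More recently they proved that $\ML(\ZZ/p^d\ZZ)$ is in FPT~\cite{modular}.

These results do not cover infinite rings with nilpotents, such as $\QQ[x]/(x^2)$. Singular domains pose a different obstacle. The algorithm of~\cite{source} uses the fact that an inconsistent acyclic system contains an inconsistent path. Over $\ZZ[\sqrt{-3}]$ this fails: for $a=2$ and $b=1+\sqrt{-3}$, any two of the conditions $x\in(a)$, $x\in(b)$ and $x\in a+(a+b)$ can be met, but not all three.

\medskip\noindent\textbf{Results.}
The classification needs one new notion.

\begin{definition}
The \emph{ratio graph} of $R$ has vertex set $R^2\setminus\{(0,0)\}$. It joins $(u,w)$ to $(au,aw)$ for every $a\in R$ such that the latter pair is nonzero. The ring is \emph{laminar} if $(1,0)$ and $(0,1)$ lie in different components.
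\end{definition}

\begin{theorem}\label{thm:main}
Let $R$ be a nonzero commutative ring that is finitely generated as an algebra over $\ZZ$ or $\QQ$. Then $\ML(R)$ is in FPT if
\begin{enumerate}
\item[(i)] $R$ is laminar, and
\item[(ii)] $R_\fp$ is a field for every non-maximal prime ideal $\fp$.
\end{enumerate}
Otherwise $\ML(R)$ is W[1]-hard.
\end{theorem}

Every domain is laminar, since the quotient $u/w$ is constant on each component of the ratio graph. This gives a particularly simple special case.

\begin{corollary}
If $R$ is moreover a domain, then $\ML(R)$ is in FPT when $\dim R\le1$, and is W[1]-hard when $\dim R\ge2$.
\end{corollary}

Table~\ref{tab} lists examples. For its tractable rings with zero divisors, laminarity holds because the comparison between the orders of vanishing of $u$ and $w$ is preserved along the edges of the ratio graph. In $\QQ[x,y]/(x^2,xy)$ and $\ZZ[x]/(x^2,2x)$, use the $y$-adic and the $2$-adic order modulo $x$, and rank the nonzero multiples of $x$ after all non-nilpotent elements and before $0$.

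\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Ring & Complexity & Reference\\ \hline\hline
$\FF_q$, $\QQ$, $\ZZ$, $\QQ[x]$ & FPT & \cite{source}\\
$\ZZ/p^d\ZZ$ & FPT & \cite{modular}\\
$\ZZ/6\ZZ$ & W[1]-hard & \cite{source}\\ \hline
All orders in number fields & FPT & Theorem~\ref{thm:main}\\
Rings of singular integral curves, e.g.\ $\QQ[x^2,x^3]$ & FPT & Theorem~\ref{thm:main}\\
$\QQ[x_1,\dots,x_n]/(x_1,\dots,x_n)^d$ & FPT & Theorem~\ref{thm:main}\\
$\QQ[x,y]/(x^2,xy)$, $\ZZ[x]/(x^2,2x)$ & FPT & Theorem~\ref{thm:main}\\
$\ZZ[x]$, $\QQ[x,y]$, $\ZZ[x]/(x^2)$ & W[1]-hard & Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\caption{The complexity of $\ML$ over some rings.}\label{tab}
\end{table}

\medskip\noindent\textbf{Algorithms for Artinian rings.}
Over a laminar ring, the connected supports of solutions of a homogeneous system are nested or disjoint. This permits a form of Gaussian elimination that works on one connected part at a time. Combined with a random ordering argument, it yields the exchange lemma, a linear relative of the anti-isolation lemma used by Pilipczuk and Wahlstr\"om~\cite{pw}. We use it to maintain, while inserting the equations one by one, a small set of equations whose removal exposes all relevant near-solutions. This pattern is reminiscent of the algorithm of Bulatov and Dalmau~\cite{bd}. What remains is a connectivity problem in nested graphs.

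\medskip\noindent\textbf{Algorithms in dimension one.}
At the regular primes we use disjunctive cut requests, following~\cite{source}. At the finitely many other primes, a deletion can change the valuations available to a solution by an arbitrarily large amount. We prove that a bounded number of such changes is enough, which lets us apply the Artinian machinery.

\medskip\noindent\textbf{Roadmap.}
Section~\ref{sec:supports} develops the exchange lemma, and Section~\ref{sec:graphs} solves two graph problems. Sections~\ref{sec:artin} and~\ref{sec:one} give the algorithms in dimensions zero and one, the only dimensions that (ii) allows. Section~\ref{sec:hard} proves hardness when (i) or (ii) fails. Section~\ref{sec:end} discusses what remains open.

\medskip\noindent\textbf{Preliminaries and notation.}
We refer to~\cite{book} for parameterized algorithms and to~\cite{eisenbud} for commutative algebra. The ring $R$ is fixed. Its elements are given as polynomials in fixed generators, with binary coefficients and unary exponents. Quantities depending only on $R$ are constants, and may occur in exponents of running times. A quantity is \emph{bounded} if it is at most a computable function of $k$ and the number of terminals (distinguished variables or vertices). To \emph{compute} an object means to do so in fpt time for these parameters. We write $V(X)$ for the variables occurring in a set $X$ of equations. For a module $L$ of assignments, $L|_T$ is its projection to the variables in $T$, and $L|_x=L|_{\{x\}}$.

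\section{Simple Systems and Their Supports}\label{sec:supports}

We first bring the problem into a normal form, and then derive the consequences of laminarity.

\subsection{Iterative Compression}\label{ssec:ic}

A \emph{simple system} $H$ consists of variables $x$, each with an ideal $U(x)$ as its \emph{domain}, and equations $x=ay$ with $x\ne y$. Each equation is \emph{deletable} or \emph{crisp}. We view $H$ as a multigraph on its variables. A \emph{deletion set} is a set of at most $k$ deletable equations. For any set $Y$ of equations, $M(Y)$ is the module of assignments that respect the domains and satisfy $H-Y$.

We begin as in~\cite{source}. Replace an equation of weight $w$ by $\min(w,k+1)$ copies. By iterative compression we have a set $X$ of at most $k+1$ equations such that $S-X$ is consistent. Guess which members of $X$ are deleted, remove them and decrease $k$. Subtract a solution of $S-X$ from the variables, so that $S-X$ becomes homogeneous. Finally, replace each equation $ax+by=e$ by the crisp equations $z=ax$ and $z'=-by$, with fresh $z,z'$, and the equation $z=z'+e$. Outside $X$ we have $e=0$, and this last equation is made deletable.

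Provided that we can solve linear systems, it therefore suffices to solve the following task. We are given a simple system $H$ with all domains equal to $R$, whose deletable equations are equalities, and a bounded set $E$ of crisp \emph{side equations} $t=t'+e$. We must find a deletion set $Z$ such that $H-Z+E$ is consistent, if one exists.

\subsection{Elimination and Exchange}

From now until Section~\ref{sec:hard}, the ring is laminar. A \emph{component} of $\varphi\in M(Y)$ is obtained by keeping the values of $\varphi$ on one connected component of $(H-Y)[\supp\varphi]$ and setting all other values to zero. It belongs to $M(Y)$.

\begin{lemma}\label{lem:lam}
Let $\varphi,\psi\in M(Y)$.
\begin{enumerate}
\item[(a)] If $\varphi$ vanishes at one end of a path in $H-Y$ and $\psi$ vanishes at the other end, then they have a common zero on the path.
\item[(b)] If $\varphi(x)=\psi(x)\ne0$, then their components at $x$ have equal supports.
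\item[(c)] The supports of a component of $\varphi$ and a component of $\psi$ are nested or disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
Without a common zero, the pairs $(\varphi(y),\psi(y))$ along the path form a walk in the ratio graph from a neighbour of $(0,1)$ to a neighbour of $(1,0)$. This proves (a). If (b) fails then, by symmetry, some path inside $\supp\varphi$ leads from $x$ to a zero of $\psi$. This contradicts (a) for $\varphi-\psi$ and $\psi$. For (c), suppose the supports $A,B$ meet and are not nested. Apply (a) to the two components and a path in $A\cup B$ from $B\setminus A$ to $A\setminus B$.
\end{proof}

\begin{lemma}[Elimination]\label{lem:elim}
Let $L\subseteq M(Y)$ be a submodule and $\varphi\in M(Y)$. There is a sum $\psi$ of components of members of $L$ such that
\[\supp(\varphi-\psi)=\{x:\varphi(x)\notin L|_x\}.\]
\end{lemma}
\begin{proof}
Every such sum has $\psi(x)\in L|_x$ for all $x$, which gives the inclusion $\supseteq$. Choose $\psi$ so that $\rho=\varphi-\psi$ has minimal support. Suppose that $\rho(x)\ne0$ and $\varphi(x)\in L|_x$. Some member of $L$ then has the value $\rho(x)$ at $x$. By Lemma~\ref{lem:lam}(b), its component at $x$ is supported inside $\supp\rho$. Adding this component to $\psi$ contradicts minimality.
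\end{proof}

\begin{lemma}[Exchange]\label{lem:ex}
Let $T$ be a set of variables and $M_0\subseteq M(\emptyset)$ a submodule. For $j=1,\dots,n$, let $Z_j$ be a deletion set, let $\varphi_j\in M(Z_j)$, and put $L_j=M_0+\sum_{m\ne j}R\varphi_m$. Suppose that $L_j|_x/M_0|_x$ has length at most $\ell$ whenever $x\in T\cup V(Z_j)$, and that $\ln n>(2k+|T|)\ell$. Then for some $j$ there is $\psi\in M(Z_j)$ with $\psi|_T=\varphi_j|_T$ and $\psi(x)\in L_j|_x$ for all $x$.
\end{lemma}
\begin{proof}
Order the indices uniformly at random as $j_1,\dots,j_n$, and let $L^s=M_0+\sum_{m\le s}R\varphi_{j_m}$. Let $p_s$ be the probability that $\varphi_{j_{s+1}}(x)\notin L^s|_x$ for some $x\in T\cup V(Z_{j_1})$. For each such $x$, the chain $L^1|_x\subseteq L^2|_x\subseteq\cdots$ grows at most $\ell$ times. Hence
\[\sum_{s=1}^{n-1}p_s\le(2k+|T|)\ell<\sum_{s=1}^{n-1}\frac1s,\]
so $sp_s<1$ for some $s$.

The first $s$ indices play symmetric roles. By the union bound, some ordering has $\varphi_j(x)\in L^s|_x$ for all $x\in T\cup V(Y)$, where $j=j_{s+1}$ and $Y=Z_{j_1}\cup\dots\cup Z_{j_s}$. Apply Lemma~\ref{lem:elim} to $L^s$ and $\varphi_j$ in $M(Y\cup Z_j)$. The resulting $\psi$ has values in $L^s|_x\subseteq L_j|_x$ and agrees with $\varphi_j$ on $T\cup V(Y)$. In particular, it also satisfies $Y\setminus Z_j$.
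\end{proof}

\section{Graph Partitioning}\label{sec:graphs}

Laminar supports lead to two problems on nested graphs. In both, some edges are deletable, and a deletion set consists of at most $k$ of them.

\subsection{Nested Partitions}

The first problem is solved by the recursion of Kawarabayashi and Thorup~\cite{kt}, in the form given by Chitnis et al.~\cite{rc}. A \emph{$(q,k)$-good separation} of a connected graph is a partition into two connected sets, each with more than $q$ vertices, joined by at most $k$ edges.

\begin{proposition}[\cite{rc}]\label{prop:sep}
In fpt time for $q+k$, one can find a $(q,k)$-good separation or conclude that none exists. In the latter case, removing at most $k$ edges leaves at most one component with more than $q$ vertices.
\end{proposition}

\begin{lemma}\label{lem:nested}
Let $d$ be a constant. Given edge sets $E_1\supseteq\dots\supseteq E_d$ on a common vertex set, and terminals $T$, we can compute a bounded set $F$ of deletable edges with the following property. For every deletion set $Z$ there is $Z'\subseteq F$ with $|Z'|\le|Z|$ such that, for each $i$, the components of $E_i\setminus Z$ and of $E_i\setminus Z'$ partition $T$ in the same way.
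\end{lemma}
\begin{proof}
We use induction on $d$; the cases $d=0$ and $k=0$ are trivial. Fix $\tau=\max(|T|,2k)$ and $q=k\tau^{\tau d}$. For at most $\tau$ terminals, any bounded valid set can be reduced to at most $q$ edges by brute force: keep a smallest deletion set for each tuple of partitions. The components of $E_1$ are independent, and those without terminals are irrelevant, so assume that $E_1$ is connected.

In $E_1$, contract the crisp edges and subdivide every deletable edge twice. This gives a simple graph $G^*$. Apply Proposition~\ref{prop:sep} to it with $q'=3q+2k+1$ in place of $q$.

Suppose a separation is found. A connected side that contains $m$ complete subdivided edges has at most $3m+2k+1$ vertices, so both sides contain more than $q$ deletable edges. One side contains at most $\tau/2$ terminals. Recurse on the corresponding induced subgraph, adding as terminals its at most $k$ vertices with a neighbour outside. We obtain at most $q$ edges, and declare all other edges of that subgraph crisp. This is safe, because the subgraph affects connectivity only through the partitions of its terminals. Then continue with the modified instance. The quantity ``number of deletable edges minus $q$'' is split between the two calls, so the number of calls is polynomial.

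Suppose there is no separation. Consider the vertices of $G^*$ that can be reached from a terminal by a path with at most $q'$ vertices, all of degree at most $q'+k$. Let $F_0$ be the bounded set of deletable edges whose subdivisions contain such a vertex. If $Z$ separates two terminals in $E_1$, then after the corresponding middle edges are removed from $G^*$, one of the terminals lies in a component with at most $q'$ vertices. All edges leaving this component come from $F_0$. So the first partition depends only on $Z\cap F_0$. Apply induction to $E_2\setminus F_0,\dots,E_d\setminus F_0$ with terminals $T\cup V(F_0)$, and add $F_0$ to the result.
\end{proof}

\subsection{Nested Pair Cut}

Let $G$ be a graph with terminals $T$, and let $\cA$ be a laminar family of vertex sets. A \emph{pattern} $\cP$ assigns to each $A\in\cA$ a partition of $T\cap A$, such that for $A'\subseteq A$ each block for $A'$ lies within a block for $A$. A \emph{label} is a pair $\lambda=(A,B)$ where $B$ is a block for $A$. Let $C_Z(\lambda)$ be the set of vertices reachable from $B$ in $G[A]-Z$. The \emph{pattern of $Z$} is the one given by the components of the graphs $G[A]-Z$.

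The next problem extends \textsc{Pair Partition Cut} from~\cite{source}.

\pb{\textsc{Nested Pair Cut}}{$G$, $T$, $\cA$, $k$, a pattern $\cP$, and \emph{requests} $(\lambda,x,\mu,y)$, where $\lambda,\mu$ are labels and $x,y$ are vertices of their respective sets.}{$k+|T|+|\cA|$.}{Is there a deletion set $Z$ whose pattern refines $\cP$, such that no request has both $x\in C_Z(\lambda)$ and $y\in C_Z(\mu)$?}

We use the following special case of a theorem of Kim, Kratsch, Pilipczuk and Wahlstr\"om. Related Boolean encodings appear in~\cite{source,modular}.

\begin{proposition}[{\cite[Theorem 1.2 and the subsequent remark on arity]{kkpw}}]\label{prop:sat}
Consider Boolean constraints, some of them crisp, each of which is a conjunction of 1- and 2-clauses and excludes some pair of values on every two of its coordinates. Deciding whether some assignment violates at most $k$ constraints is fixed-parameter tractable in $k$ plus the maximum arity.
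\end{proposition}

\begin{lemma}\label{lem:npc}
\textsc{Nested Pair Cut} is in FPT, and a solution can be computed if one exists.
\end{lemma}
\begin{proof}
Introduce a Boolean variable $p_{x,\lambda}$ for each label $\lambda=(A,B)$ and each $x\in A$. For terminals $t\in A$, crisp constraints set $p_{t,\lambda}$ to true exactly when $t\in B$. Each request gives the crisp clause $\neg p_{x,\lambda}\lor\neg p_{y,\mu}$.

Each edge $xy$ gives one constraint, crisp if the edge is crisp. It involves the labels whose sets contain both $x$ and $y$, and states that $p_{x,\lambda}=p_{y,\lambda}$ for each of them. The sets of these labels form a chain. For any two distinct such labels $\lambda=(A,B)$ and $\lambda'=(A',B')$ with $A'\subseteq A$, the constraint also contains the clause $p_{x,\lambda'}\to p_{x,\lambda}$ if $B'\subseteq B$, and the clause $\neg p_{x,\lambda'}\lor\neg p_{x,\lambda}$ otherwise. Thus Proposition~\ref{prop:sat} applies.

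If $Z$ is a solution, the indicator functions of the sets $C_Z(\lambda)$ violate only constraints of edges in $Z$. Conversely, let $Z$ be the set of edges whose constraints are violated by a feasible assignment. Then $p_{x,\lambda}$ is true throughout $C_Z(\lambda)$, so $Z$ is a solution. Self-reduction produces such a set.
\end{proof}

\section{Algorithm for Artinian Rings}\label{sec:artin}

We prove a statement that is more general than the Artinian case, since it is needed again in Section~\ref{sec:one}. Fix a constant $\ell$. A simple system has \emph{defect at most $\ell$} if there are ideals $W(x)\subseteq U(x)$ such that
\begin{itemize}
\item $U(x)/W(x)$ has length at most $\ell$, and
\item for each $Y$ and $x$, all nonzero elements of $W(x)$ are values at $x$ of members of $M(Y)$ that share one support, which is connected in $H-Y$.
\end{itemize}
Subsystems inherit this property. Over an Artinian ring it holds with $W=0$. In this section $H$ has defect at most $\ell$. We assume that linear systems with unknowns in the domains can be solved, and generators of their kernels found, in polynomial time.

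\subsection{Complete Sets}

A set $X$ of equations is \emph{complete for $T$} if, for every deletion set $Z$ and every $\varphi\in M(Z)$, some $\varphi'\in M(Z)$ satisfies $\varphi'|_T=\varphi|_T$ and $\varphi'(x)\in M(X)|_x$ for all $x$. Supersets of complete sets are complete.

If $X$ is complete for each singleton in $T$, then it is complete for $T$. To see this, apply Lemma~\ref{lem:elim} to the module $\{\psi\in M(Z):\psi(x)\in M(X)|_x\text{ for all }x\}$, which is closed under taking components.

Put $T'=T\cup V(X)$. Let $\cA$ be the family of those supports of components of members of $M(X)$ that meet $T'$. It is laminar by Lemma~\ref{lem:lam}(c). Let $M_A$ consist of the members of $M(X)$ supported inside $A$. We take patterns in $H-X$ with terminals $T'$. For a pattern $\cP$, define
\[P(\cP)=\sum_{\text{labels }(A,B)}M_A|_B\subseteq R^{T'},\]
where each summand is extended by zero outside $B$.

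\begin{lemma}\label{lem:pattern}
Each terminal lies in at most $\ell+1$ members of $\cA$, and $\cA$ can be found in polynomial time. Refining $\cP$ can only enlarge $P(\cP)$. If $X$ is complete for $T$ and the deletion set $Z$ has pattern $\cP$, then
\[M(Z)|_T=\{p|_T: p\in P(\cP),\ p\text{ satisfies }X\setminus Z\}.\]
\end{lemma}
\begin{proof}
Let $A_1\subsetneq\dots\subsetneq A_s$ be the members containing $t$, and let $J_i=M_{A_i}|_t$. By Lemma~\ref{lem:lam}(b), we have $0\subsetneq J_1\subsetneq\dots\subsetneq J_s$, and each $J_i\cap W(t)$ is either $0$ or $W(t)$. Every step of the chain enlarges either the intersection with $W(t)$ or the sum with $W(t)$. Hence $s\le\ell+1$.

For $i<s$ and $w\in A_{i+1}\setminus A_i$, the module $\{\psi\in M(X):\psi(w)=0\}$ projects onto $J_i$ at $t$. So one of its generators has a component with support $A_i$. Similarly, a generator of $M(X)$ reveals $A_s$. Trying all $w$ finds $\cA$. The assertion about refinement is immediate.

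Restricting a member of $M_A$ to a component of $(H-X-Z)[A]$ gives a member of $M(X\cup Z)$. This proves the inclusion $\supseteq$. For the converse, replace $\varphi\in M(Z)$ by the assignment $\varphi'$ given by completeness. By Lemma~\ref{lem:elim} with $L=M(X)$ and $Y=X\cup Z$, the assignment $\varphi'$ is a sum of components. Those that meet $T'$ are restrictions of the kind just described.
\end{proof}

\begin{corollary}\label{cor:list}
Given a bounded set that is complete for $T$, we can compute a bounded list of deletion sets such that every deletion set $Z$ has a listed $Z'$ with $|Z'|\le|Z|$ and $M(Z')|_T=M(Z)|_T$. This can be done simultaneously for two choices of domains on the same equations, given a bounded complete set for each.
\end{corollary}
\begin{proof}
Let $X$ be the union of the complete sets, and $\cA$ the union of the resulting families. It is laminar, because Lemma~\ref{lem:lam} also applies with all domains equal to $R$. The depth of a member is the number of members containing it, which is at most $2\ell+2$. Let $E_i$ consist of the edges of $H-X$ inside members of depth $i$. These members are disjoint, so the partitions of $T'$ in the graphs $E_i\setminus Z$ determine the pattern of $Z$. Take $F$ from Lemma~\ref{lem:nested}, and list all deletion sets contained in $X\cup F$.
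\end{proof}

\subsection{Computing a Complete Set}

\begin{theorem}\label{thm:complete}
For every $T$, we can compute a bounded set that is complete for $T$.
\end{theorem}
\begin{proof}
Insert the equations one at a time. For each variable $v$, maintain a set $X_v$ that is complete for $\{v\}$ and has size at most $g(k)$, where $g$ is determined below. Initially all these sets are empty.

When an equation $e$ on $u,u'$ is inserted, $X_v\cup X_u\cup X_{u'}\cup\{e\}$ is complete for $\{v\}$ in the new system. Indeed, completeness for $\{v,u,u'\}$ in the old system preserves the values at both ends of $e$. So Corollary~\ref{cor:list} is available in the new system for every bounded terminal set. It remains to compute a complete set for $\{v\}$ whose size bound does not depend on $g$.

We construct sets $\emptyset=X^0\subseteq\dots\subseteq X^\ell$. Given $X^s$, let
\[T_s=\{v\}\cup V(X^s),\qquad J_s(x)=M(X^s)|_x,\qquad B_s(\varphi)=\{x:\varphi(x)\notin J_s(x)\}.\]
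For $\varphi\in M(Z)$, let $Y_s(Z,\varphi)$ be the union of the components of $(H-X^s-Z)[B_s(\varphi)]$ that meet $T_s$.

\begin{claim}
Every $\varphi'\in M(Z)$ that agrees with $\varphi$ on $T_s$ satisfies $B_s(\varphi')\supseteq Y_s(Z,\varphi)$, and equality holds for some such $\varphi'$.
\end{claim}

\noindent\emph{Proof of claim.}
By Lemma~\ref{lem:elim}, each set $B_s(\psi)$ with $\psi\in M(Z)$ is the support of some $\rho_\psi\in M(X^s\cup Z)$ such that $\rho_\psi(x)\equiv\psi(x)$ modulo $J_s(x)$ for all $x$. Suppose that $w\in Y_s(Z,\varphi)\setminus B_s(\varphi')$, and take a path inside $B_s(\varphi)$ from $T_s$ to $w$. Then $\rho_{\varphi-\varphi'}$ vanishes at its first vertex, $\rho_{\varphi'}$ vanishes at its last vertex, and they have no common zero on it. This contradicts Lemma~\ref{lem:lam}(a). To obtain equality, subtract from $\varphi$ the components of $\rho_\varphi$ that miss $T_s$. They vanish on $V(X^s)$, so they belong to $M(Z)$.\hfill$\diamond$

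\smallskip
Let $Y_s$ be the union of all sets $Y_s(Z,\varphi)$ with $Z$ a deletion set. Fix $Z$ and $w$. By the claim, $w$ lies in no set $Y_s(Z,\varphi)$ exactly when every member of $M(Z)|_{T_s}$ has an extension in $M(Z)$ whose value at $w$ is in $J_s(w)$. This condition depends only on $M(Z)|_{T_s\cup\{w\}}$, and it suffices to check it on generators. Applying Corollary~\ref{cor:list} to $T_s\cup\{w\}$ for every $w$, we therefore find pairs $(Z_j,\varphi_j)$ whose sets $Y_s(Z_j,\varphi_j)$ cover $Y_s$.

Keep a minimal subcover, say of $n$ pairs. For the analysis, the claim lets us assume that $B_s(\varphi_j)=Y_s(Z_j,\varphi_j)$. Each of these sets has a vertex $w_j$ that lies in none of the others. If $\ln n>(2k+|T_s|)\ell$, then Lemma~\ref{lem:ex} with $M_0=M(\emptyset)$ gives $j$ and $\psi\in M(Z_j)$ such that $\psi|_{T_s}=\varphi_j|_{T_s}$ and $\psi(w_j)\in J_s(w_j)$. This contradicts the claim. So $X^{s+1}=X^s\cup Z_1\cup\dots\cup Z_n$ satisfies
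\[|X^{s+1}|\le|X^s|+k\exp\bigl((2k+2|X^s|+1)\ell\bigr).\]
Let $g(k)$ be the resulting bound on $|X^\ell|$. Note also that $J_{s+1}(w)\supsetneq J_s(w)$ for all $w\in Y_s$.

We show that $X^\ell$ is complete. Given $\varphi\in M(Z)$, replace it as in the equality case of the claim, successively for $s=0,\dots,\ell-1$. The value at $v$ is preserved, and the sets $B_s(\varphi)$ only shrink. If $w\in B_\ell(\varphi)$ at the end, then $w\in Y_s$ for all $s<\ell$. Hence
\[W(w)\subseteq J_0(w)\subsetneq\dots\subsetneq J_\ell(w)\subsetneq U(w),\]
contrary to the bound on the defect.
\end{proof}

From now on we use Corollary~\ref{cor:list} together with Theorem~\ref{thm:complete} without further mention.

A ring of dimension zero in Theorem~\ref{thm:main} is finite or is a finite-dimensional $\QQ$-algebra, so its linear systems are solvable in polynomial time. Apply Corollary~\ref{cor:list} with $T=V(E)$, and test $H-Z+E$ for each listed $Z$. This proves the algorithmic part of Theorem~\ref{thm:main} in dimension zero.

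\section{Algorithm for Rings of Dimension One}\label{sec:one}

Let $R$ have dimension one and satisfy (i) and (ii). We first separate its singular part from its regular part. Sections~\ref{ssec:floors}--\ref{ssec:adm} reduce the singular part to systems of constant defect. Section~\ref{ssec:final} then handles both parts together.

\subsection{Basics of the Ring}

If $au=0\ne aw$ and $bw=0\ne bu$, then $(u,w)$ is adjacent in the ratio graph to both $(0,aw)$ and $(bu,0)$. So the annihilators of elements form a chain. Minimal primes are annihilators, and hence the nilradical $N$ is prime. A bar denotes reduction modulo $N$, and $K$ is the fraction field of $\bar R$.

By (ii), some $f\notin N$ satisfies $fN=0$, and its annihilator is exactly $N$. The annihilator of any $a\in N$ contains $f$, so by comparability it contains $N$. Thus $N^2=0$. The normalization of $\bar R$ is a finite $\bar R$-module. After replacing $f$ by a multiple, we may assume that $f$ is not a unit and that $\bar f$ multiplies the normalization into $\bar R$. Put
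\[R_1=(1+fR)^{-1}R,\qquad R_2=R[1/f].\]
Then $R_2\subseteq K$ is a Dedekind domain, and $R_1$ is semilocal with nilradical $N$ of finite length. Every maximal ideal survives in one of these rings. Hence a linear system is consistent over $R$ exactly when it is consistent over both. We perform the subtraction in Section~\ref{ssec:ic} separately over $R_1$ and $R_2$. This gives the same $H$, and only the constants in $E$ differ.

The ring $R_1$ is laminar. Indeed, send each nonzero pair over $R_1$ to a pair over $R$ by clearing denominators. Two such representatives of equal or adjacent pairs have a common nonzero multiple. So walks over $R_1$ give walks over $R$.

The normalization $O$ of $\bar R_1$ is the intersection of the rings of finitely many discrete valuations $v_1,\dots,v_r$ of $K$. We call the indices \emph{places}, and write $v_i(u)=v_i(\bar u)$. We use weak approximation freely: an element of $K$ can be chosen arbitrarily close to prescribed elements at all $r$ places.

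Let $c=\max_i v_i(f^2)$. An element or assignment is \emph{integral at $i$} if its valuations at $i$ are nonnegative, and \emph{deep at $i$} if they are at least $c$. It is \emph{deep} if it is deep at all places. Since $fR_1\cap N=0$, each deep $\xi\in K$ has a unique lift $[\xi]\in fR_1$. This lift is additive and satisfies $a[\xi]=[\bar a\xi]$. The lifts form an ideal $\fc$, which we also regard as an ideal of $O$. Since $N^2=0$, the ideal $N$ annihilates every deep element of $R_1$.

\begin{lemma}\label{lem:places}
Let $a\in N$ and $u,w\in R_1$. If at each place at least one of $u,w$ is deep, then $au=0$ or $aw=0$.
\end{lemma}
\begin{proof}
Suppose not. Then $\bar u,\bar w\ne0$. Choose $0\ne q\in O$ such that $q$ is deep at the places where $u$ is deep, and $q-1$ is deep at the others. Put $u'=u+[(q-1)\bar u]$ and $w'=[q\bar w]$. Then
\[[\bar f^2q]\cdot(u,w)=f^2\cdot(u',w')\ne(0,0),\qquad a\cdot(u',w')=(au,0).\]
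So $(u,w)$ is connected to $(1,0)$ in the ratio graph. By symmetry it is also connected to $(0,1)$, a contradiction.
\end{proof}

\begin{lemma}
Linear systems over $K$, $R_2$ and $R_1$ can be solved, and generators of their kernels found, in polynomial time. Over $R_1$, unknowns may be restricted to $N$ or by polynomially large lower bounds on their valuations.
\end{lemma}
\begin{proof}
The field $K$ is a fixed finite extension of the fraction field of a ring $\Lambda\subseteq\bar R$ equal to $\ZZ$, $\FF_p[t]$ or $\QQ[t]$. In the last two cases choose $\Lambda$ by Noether normalization. The integral closure $B$ of $\Lambda$ in $K$ is a free $\Lambda$-module of finite rank. We may choose $f$ so that $\bar f\in\Lambda$ and $R_2=B[1/f]$. The ring $O$ is also a localization of $B$.

Arithmetic in $K$, valuations and approximation take polynomial time. So do kernels and Hermite forms over $\Lambda$~\cite{kannan,kb}. We thus obtain kernels over $B$, and hence over its localizations. A system $Az=b$ is solvable exactly when the last coordinates of the generators of $\ker(A\mid-b)$ generate the unit ideal. Over $R_2$ this is tested, and a solution found, by a Hermite form. Over $O$ we choose at each place a generator whose last coordinate has valuation zero, and combine these by approximation.

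Finally, elements of $R_1$ correspond to pairs in $O\times R_1/\fc$ whose images in $O/\fc$ agree. First solve the system over $O$, imposing the restrictions by scaling unknowns or setting them to zero. The remaining conditions depend on the coefficients of the kernel generators only modulo $\fc$. They form a linear system over the fixed modules $O/\fc$ and $R_1/\fc$, which are finite or finite-dimensional over $\QQ$.
\end{proof}

\subsection{Floors and Admissible Assignments}\label{ssec:floors}

Until Section~\ref{ssec:final} we work over $R_1$. Every equation $x=ay$ of $H$ with $a\in N$ is crisp. Replace it by a \emph{weak} equation $x'=ay$, with a fresh \emph{head} $x'$, and a \emph{link} $x=x'$, both crisp. Give $x$ and $x'$ the domain $N$, and call them \emph{ports}. All other equations are \emph{strong}. Let $\bar H$ be the system of strong equations over $K$, with domain $0$ at the ports. Its solution modules are denoted by $\bar M(Y)$. Section~\ref{sec:artin} applies to $\bar H$ with $\ell=1$.

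A \emph{$Y$-piece} is a connected component of $\bar H-Y$. The $K$-solutions on a piece form a space of dimension at most one. The piece is \emph{flexible} if this dimension is one. In that case its nonzero solutions vanish nowhere, so it contains no port. The \emph{floor} of $x$ at $i$ is
\[h_i^Y(x)=\min\{v_i(\sigma(x)):\sigma\in\bar M(Y)\text{ is integral at }i\}.\]
Floors are infinite outside flexible pieces. On a flexible piece, $h_i^Y$ has minimum zero and differs by a constant from the valuation of any nonzero $K$-solution. Floors can only decrease as $Y$ grows.

An assignment $\varphi$ is \emph{$X$-admissible at $i$} if $v_i(\varphi(x))\ge h_i^X(x)$ for all $x$. It is \emph{$X$-admissible} if this holds at all places. Define
\[U_X(x)=\{u:v_i(u)\ge h_i^X(x)\text{ for all }i\},\qquad M_X^0=\{[\sigma]:\sigma\in\bar M(X)\text{ is deep}\}.\]
The members of $M_X^0$ solve $H-X$. The quotient $U_X(x)/M_X^0|_x$ has length at most
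\[\ell=\operatorname{length}(N)+\operatorname{length}(O/\fc).\]
For $Y\supseteq X$, the restriction of $[\sigma]$ to a $Y$-piece solves $H-Y$, and its support is empty or the whole piece. Therefore \emph{$H-X$ with the domains $U_X$ has defect at most $\ell$}.

Our aim is to find one bounded $X$ for which admissible solutions suffice. The next two lemmas supply its building blocks.

\begin{lemma}\label{lem:cov}
Given a variable $x$, a place $i$ and an integer $\nu$, we can compute a bounded set $X=\cov(x,i,\nu)$ of strong equations with the following property. Let $Z$ be a deletion set whose piece $C$ containing $x$ is flexible. Then the $X$-floors are finite on $C$. Moreover, every $K$-solution $\sigma$ on $C$ that is integral at $i$ and has $v_i(\sigma(x))=\nu$ is $X$-admissible at $i$.
\end{lemma}
\begin{proof}
Start with a set $X'$ that is complete for $\{x\}$ in $\bar H$. A solution on $C$ is determined by its value at $x$, so $C$ is covered by flexible $X'$-pieces. Let $T'=\{x\}\cup V(X')$. Corollary~\ref{cor:list} gives a bounded list of candidates for the ratios $\sigma(z)/\sigma(x)$ with $z\in T'\cap C$, and hence for $v_i(\sigma(z))$.

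For each $z\in T'$ in a flexible $X'$-piece and each candidate valuation, take a $K$-solution $\beta$ on that piece with this valuation at $z$. Let $Y$ be the set where $v_i(\beta)<0$. Add to $X'$ all important $(z,Y)$-cuts of size at most $k$ in the piece. There are at most $4^k$ of them, and they can be computed. Every connected set that contains $z$, avoids $Y$ and has at most $k$ boundary edges lies on the $z$-side of one of them~\cite{marx,book}. Let $X$ be the resulting set.

Every $y\in C$ lies in an $(X'\cup Z)$-piece that contains some $z\in T'$. On this piece, $\sigma$ has the same valuations as the appropriate $\beta$. So the piece lies on the $z$-side of one of the added cuts. Hence $\beta$ is integral at $i$ on the $X$-piece of $y$, and $h_i^X(y)\le v_i(\beta(y))=v_i(\sigma(y))$.
\end{proof}

Let $H^\circ$ be $H$ together with the side equations with their constants removed. A \emph{$Z$-cluster} is a $Z$-piece of $H^\circ$. The $K$-solutions of $\bar H-Z+\bar E$ on a cluster, if there are any, form a point or a line. On a line, each variable is a bijective affine parameter. A \emph{corner} is the point in the first case, and a solution at which some variable vanishes in the second.

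\begin{lemma}\label{lem:corner}
For each $K$-solution $\xi$ on a cluster and each place $i$, there is a corner $\alpha$ such that
\[v_i(\xi(x))=\min\{v_i(\alpha(x)),\,v_i(\xi(x)-\alpha(x))\}\quad\text{for all }x.\]
We can compute a bounded set $X_E$ of strong equations such that, for every deletion set and every place $i$, each corner that is integral at $i$ is $X_E$-admissible at $i$.
\end{lemma}
\begin{proof}
The first assertion is trivial for a point. On a line, choose a corner nearest to $\xi$ at $i$. This choice does not depend on the variable used to measure distance. Comparison with the corner that vanishes at $x$ gives $v_i(\xi(x)-\alpha(x))\ge v_i(\xi(x))$, and the formula follows.

A cluster that misses $V(E)$ has only the corner $0$. In any other cluster, every piece meets $V(E)$, and a solution that vanishes at one variable vanishes on its piece. So the values of its corners on $V(E)$ are determined by $\bar M(Z)|_{V(E)}$ and the intersection of the cluster with $V(E)$. By Corollary~\ref{cor:list}, we can compute a bounded list containing all these values. Let $X_E$ be the union of $\cov(t,i,v_i(\alpha(t)))$ over all listed nonzero values $\alpha(t)$ and all places.
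\end{proof}

\subsection{Long Sequences of Solutions}

Fix terminals $T\supseteq V(E)$. A \emph{witness} is a pair $(Z,\varphi)$ where $Z$ is a deletion set and $\varphi$ solves $H-Z+E$. A set $X$ \emph{replaces} the witness if $H-Z+E$ has an $X$-admissible solution that agrees with $\varphi$ on the ports in $T$.

Let $\cl(Z,\varphi)$ be the union of $Z$, $X_E$ and the sets $\cov(x,i,\nu)$, taken over all $x\in T\cup V(Z)$, all places $i$, and all finite $\nu\in\{h_i^Z(x),v_i(\varphi(x))\}$. This is a bounded set of strong equations.

We show that in a long sequence of witnesses $(Z_j,\varphi_j)$, some witness is replaced by the closure of an earlier one. Write $h_i^j$ for $h_i^{Z_j}$. Whenever we pass to a subsequence, we renumber it. Its length will tend to infinity with the original length, at a computable rate that depends only on $k$ and $|T|$.

The first lemma removes the part of a solution that lives at places where the floor varies with $j$.

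\begin{lemma}\label{lem:split}
Suppose that a variable $t$ lies in a flexible $Z_j$-piece $C_j$ for every $j$. Let $\beta_j$ be the $K$-solution on $C_j$ with $\beta_j(t)=1$. Suppose that each place $i$ is either \emph{fixed}, meaning that $h_i^j(t)$ is constant in $j$, or \emph{moving}, meaning that it is monotone in $j$ with gaps at least $c$.

Then the following holds for all $j$ in a long subsequence. Let $\xi$ be a $K$-solution on $C_j$ such that $\xi$ is deep at the moving places and $\xi-\bar\varphi_j$ is deep at the fixed places. Then $\xi$ lifts to an $R_1$-solution $\psi$ of the equations of the piece $C_j$. Moreover,
\[\psi(x)=\varphi_j(x)+[\xi(x)-\bar\varphi_j(x)]\]
for every $x$ that lies in all the original pieces $C_m$ with the same value $\beta_m(x)$.
\end{lemma}
\begin{proof}
We work in the usual cover of a group-labelled graph. Its nodes are the pairs $(x,b)$ with $b\in K\setminus\{0\}$. A strong equation $x=ay$ gives edges joining $(x,\bar ab)$ to $(y,b)$, each carrying that equation. Identify $C_j$ with the connected subgraph $G_j$ on the nodes $(x,\beta_j(x))$, without the edges from $Z_j$. An edge that is incident with $G_j$ but does not belong to it comes from $Z_j$. Call both ends of such an edge \emph{$j$-marked}, and number these at most $4k$ nodes.

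By Ramsey's theorem, we may assume that the following data are the same for all $m<j$: which $m$-marked nodes lie in $G_j$, and which $j$-marked nodes lie in $G_m$. Let the indices be $1,\dots,n$. For $1<m<n$, put
\[L_m=V(G_m)\setminus V(G_1),\qquad L'_m=V(G_m)\setminus V(G_n).\]
Let $\partial$ consist of $(t,1)$ and the $1$-marked and $n$-marked nodes that lie in all the graphs $G_m$.

Let $m<j\le n$. The set $L_m$ contains no $j$-marked node, since such a node would also lie in $G_1$. An edge of $G_m$ that leaves $L_m$ ends in a $1$-marked node of $G_1$, which therefore belongs to $\partial$. Each node of $L_m$ is joined to such an end by a path through $L_m$, and no edge of that path can leave $G_j$. Thus $L_m\subseteq V(G_j)$, and all edges incident with $L_m$ belong to $G_j$. The symmetric statements hold for $L'_m$ and $j<m$. In particular, $V(G_j)$ is the disjoint union of $L_j$, $L'_j$ and the \emph{core} $V(G_1)\cap V(G_j)\cap V(G_n)$. Each of $L_j,L'_j$ is attached to the rest of $G_j$ only at $\partial$.

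Let $\Pi_m\subseteq R_1^\partial$ consist of the assignments that extend to a solution of the edges of $G_m$ incident with $L_m$. Define $\Pi'_m$ in the same way from $L'_m$. By the previous paragraph, $\Pi_m$ decreases and $\Pi'_m$ increases with $m$.

Put $\mu_i=\max_m h_i^m(t)$. Let $F$ be the module of assignments on $\partial$ whose reduction has the form $(x,b)\mapsto qb$ with $v_i(q)\ge\mu_i$ for all $i$. Let $F_0$ consist of the assignments $(x,b)\mapsto[qb]$ with $v_i(q)\ge\mu_i+c$ for all $i$. Then $F/F_0$ has bounded length, and $F_0$ lies in every $\Pi_m$ and every $\Pi'_m$. Hence all but boundedly many $j$ satisfy
\begin{equation}\label{eq:stable}
\Pi_{j-1}\cap F=\Pi_j\cap F,\qquad \Pi'_{j+1}\cap F=\Pi'_j\cap F.
\end{equation}

Fix such a $j$. Choose a $K$-solution $\chi$ on $C_j$ with $v_i(\chi(t))\ge\mu_i+c$ at the fixed places and $v_i(\chi(t)-\bar\varphi_j(t))\ge\mu_i+c$ at the moving places. It is integral at all places. Suppose that a node $(x,b)$ of $G_j$ also lies in $G_m$ and $G_{m'}$, where $m<j<m'$. For a moving place $i$, we have
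\[h_i^j(x)=v_i(b)+h_i^j(t)\ge c+\min\{h_i^m(x),h_i^{m'}(x)\}\ge c.\]
So $\chi$ is deep at this node.

Thus $\psi_0=\varphi_j-[\chi]$ is defined on the core, on $L_{j-1}$ and on $L'_{j+1}$, and it satisfies the edges of $G_j$ there. Its restriction to $\partial$ lies in $F\cap\Pi_{j-1}\cap\Pi'_{j+1}$. By~\eqref{eq:stable}, its restriction to the core extends to a solution $\psi_1$ on all of $G_j$. The value at $t$ forces $\bar\psi_1=\bar\varphi_j-\chi$. Hence $\xi-\bar\psi_1$ is deep, and $\psi=\psi_1+[\xi-\bar\psi_1]$ is the required lift. The formula for $\psi(x)$ holds throughout the core.
\end{proof}

\begin{lemma}\label{lem:long}
There is a bounded $n$ such that every sequence of $n$ witnesses has indices $m<j$ for which $\cl(Z_m,\varphi_m)$ replaces $(Z_j,\varphi_j)$. This remains true if some links are removed from $H$.
\end{lemma}
\begin{proof}
\emph{Step 1: anchors and pockets.}
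Number the variables in each $V(Z_j)$. By Ramsey's theorem, we may assume that the following is the same for all pairs $m<j$: which numbered variables of either index lie in the pieces of which numbered variables of the other. Remove the first and the last witness, and let $T^*$ consist of $T$ and the variables of their deletion sets.

A $Z_j$-piece is \emph{anchored} if it meets $T^*$. It is a \emph{pocket} of $j$ if it meets $V(Z_j)$ but not $T^*$. By the choice of the subsequence, a pocket of $j$ misses $V(Z_m)$ for all $m\ne j$. Pockets of different indices are disjoint. Indeed, if a pocket of $j$ met a pocket of $m$, it would be contained in it, and the latter would meet $V(Z_j)$. Every remaining $Z_j$-piece is an $\emptyset$-piece, so $\varphi_j$ is $\emptyset$-admissible on it.

By Corollary~\ref{cor:list} and the pigeonhole principle, we may assume that $\bar M(Z_j)|_{T^*}$ and the partition of $T^*$ into pieces do not depend on $j$. We identify anchored pieces, and clusters that meet $T^*$, across indices through their terminals. By the Erd\H os--Szekeres theorem and further thinning, each place is fixed or moving for each flexible anchored piece, in the sense of Lemma~\ref{lem:split}. Apply that lemma to each of these pieces in turn.

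\smallskip\noindent\emph{Step 2: low moving floors are private.}
We arrange the following.
\begin{quote}
$(*)$ If $y$ lies in a flexible anchored piece of $j$ for which $i$ is moving, and $h_i^j(y)<c$, then $h_i^m(y)\ge c$ for all $m\ne j$.
\end{quote}
Fix $m$, and suppose that $j$ violates $(*)$ with $m$. Follow a path in the piece from $y$ towards a terminal $t\in T^*$, and stop at the first $z\in V(Z_m)\cup\{t\}$. The difference $h_i^j-h_i^m$ is constant along this path, so $|h_i^j(z)-h_i^m(z)|<c$. The difference $h_i^j(t)-h_i^j(z)$ is determined by $\bar M(Z_j)|_{\{t,z\}}$, for which there are boundedly many possibilities. The numbers $h_i^j(t)$ are distinct for distinct $j$, so only boundedly many $j$ conflict with $m$. The conflict digraph therefore has a large independent set, and we pass to it.

\smallskip\noindent\emph{Step 3: targets.}
Consider a cluster that meets $T^*$, and a place $i$. Write $\bar\varphi_j=\alpha_j+\gamma_j$ on the cluster, with $\alpha_j$ the corner from Lemma~\ref{lem:corner}. Both summands are integral at $i$. We may assume that $\alpha_j|_{T^*}$ does not depend on $j$, and that the same one of the following cases holds for all $j$.
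\begin{itemize}
\item $\gamma_j$ is deep at $i$ on every flexible piece of the cluster for which $i$ is fixed. Put $\eta_{j,i}=\alpha_j$.
\item On some piece for which $i$ is fixed, with terminal $t$, we have $h_i^j(t)\le v_i(\gamma_j(t))<h_i^j(t)+c$. We may assume that $t$ and $v_i(\gamma_j(t))$ do not depend on $j$. Then $v_i(\gamma_j)$, and hence $v_i(\varphi_j)$, is independent of $j$ at all terminals of the cluster. Put $\eta_{j,i}=\bar\varphi_j$.
\end{itemize}
In both cases, $\eta_{j,i}-\bar\varphi_j$ is deep at $i$ on the pieces for which $i$ is fixed. At each terminal $t$, the valuation $v_i(\eta_{j,i}(t))$ does not depend on $j$, and it is at least every $h_i^m(t)$. After we drop the first and the last index, $\eta_{j,i}$ is therefore deep at $i$ on the pieces for which $i$ is moving. Do this for all clusters and places.

Now put $X=\cl(Z_1,\varphi_1)$. Discard index $1$ and the boundedly many indices with a pocket that meets $V(X)$. We show that $X$ replaces one of the remaining witnesses.

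\smallskip\noindent\emph{Step 4: admissibility on anchored pieces.}
Let $C$ be a flexible anchored piece of $j$, with terminal $t$. We claim that the $X$-floors are finite on $C$, and that $h_i^X\le h_i^j$ on $C$ if $i$ is fixed.

If $C$ misses $V(Z_1)$, then it lies in the flexible $Z_1$-piece of $t$, and $h_i^j-h_i^1$ is constant on $C$. The claim follows since $Z_1\subseteq X$. Otherwise, follow a path in $C$ from $t$ to the first $z\in V(Z_1)$. Then $h_i^1(z)$ is finite, and it equals $h_i^j(z)$ if $i$ is fixed. The claim follows since $\cov(z,i,h_i^1(z))\subseteq X$.

It follows that $\eta_{j,i}$ is $X$-admissible at $i$ on $C$. For fixed $i$, this is the claim. If $\eta_{j,i}$ is a corner, use $X_E\subseteq X$. In the remaining case, $i$ is moving for $C$ and fixed for another piece of the cluster. Then $C$ contains some $t'\in V(E)$, and $\cov(t',i,v_i(\varphi_1(t')))\subseteq X$ applies.

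On each cluster that meets $T^*$, choose a $K$-solution $\xi_j$ of the strong and side equations that is very close to $\eta_{j,i}$ at each place $i$. This is possible because the solutions form an affine space. The $X$-floors on its flexible pieces are finite, so we can make $\xi_j$ both $X$-admissible and suitable for Lemma~\ref{lem:split}. Replace $\varphi_j$ on each flexible anchored piece by the lift of $\xi_j$, and call the result $\varphi_j^*$.

The assignment $\varphi_j^*$ satisfies the links and the strong equations outside $Z_j$. It agrees with $\varphi_j$ on all ports, and it is $X$-admissible outside the pockets of $j$. On $T$ it equals $\varphi_j+[\xi_j-\bar\varphi_j]$, so it satisfies $E$.

\smallskip\noindent\emph{Step 5: weak equations.}
Suppose that $\varphi_j^*$ violates a weak equation $x=ay$. Then $u=\varphi_j(y)-\varphi_j^*(y)$ has $au\ne0$. The element $u$ can fail to be deep only at moving places $i$ with $h_i^j(y)<c$. At those places $\varphi_j^*(y)$ is deep. By $(*)$, so are $\varphi_m(y)$ and $\varphi_m^*(y)$ for $m\ne j$. Lemma~\ref{lem:places} gives
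\begin{equation}\label{eq:weak}
a\varphi_m^*(y)=0\ \text{ for all }m,\qquad \varphi_m^*(x)=a\varphi_m(y)=0\ \text{ for all }m\ne j.
\end{equation}
Call $x$ a \emph{private head} of $j$.

Let $H^-$ be $H-X$ without the weak equations violated by any $\varphi_j^*$, and let $T^+=T\cup V(X)$. On $T^+\cup V(Z_j)$, every $\varphi_m^*$ with $m\ne j$ takes values in $U_X$. So Lemma~\ref{lem:ex} applies to $H^-$, $T^+$, $M_X^0$ and any sufficiently large set of indices. It gives an index $j$ in that set and a solution of $H^--Z_j$ that agrees with $\varphi_j^*$ on $T^+$. By~\eqref{eq:weak}, this solution vanishes at the private heads of $j$. By Lemma~\ref{lem:lam}(b), the components of $\varphi_j^*$ in $H^--Z_j$ that meet $T^+$ contain no private head of $j$.

Hence all but boundedly many indices have this last property. Keep these, and replace each $\varphi_j^*$ by the sum of its components that meet $T^+$. The values on $T^+$ do not change, and by~\eqref{eq:weak} every omitted weak equation now reads $0=0$. So $\varphi_j^*$ solves $H-Z_j+E$. It is still $X$-admissible outside its pockets.

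\smallskip\noindent\emph{Step 6: pockets.}
Apply Lemma~\ref{lem:ex} once more, to $H-X$, $T^+$ and $M_X^0$. We obtain $j$ and an assignment $\psi$ that agrees with $\varphi_j^*$ on $T^+$, and hence solves $H-Z_j+E$. It is $X$-admissible outside the union $P$ of the pockets of the other indices. The set $P$ misses $V(X)\cup V(Z_j)$.

Let $y\in P$. If the $X$-piece of $y$ lies inside $P$, then $\psi$ satisfies all its equations and is therefore $X$-admissible on it. Otherwise, follow a path in that piece from $y$ to the first vertex $y'\notin P$. The assignment $\psi$ satisfies every equation of this path, so admissibility at $y'$ implies admissibility at $y$. Thus $\psi$ is $X$-admissible, and $X$ replaces $(Z_j,\varphi_j)$.
\end{proof}

\subsection{Reduction to Constant Defect}\label{ssec:adm}

Lemma~\ref{lem:long} bounds the number of rounds of a greedy procedure.

\begin{lemma}\label{lem:shrink}
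Given sets $X_1,\dots,X_n$ of at most $q$ equations each, we can find a set $X$ that replaces every witness replaced by some $X_s$. Its size is bounded in terms of $k$ and $|T|$ alone. The running time is fpt for $k+|T|+q$ and polynomial in $n$.
\end{lemma}
\begin{proof}
Start with $X=\emptyset$. For each $s$, as long as some $X_s$-admissible witness is not replaced by $X$, add its closure to $X$. By Lemma~\ref{lem:long}, the total number of additions is bounded.

To search for such a witness, put $Y=X\cup X_s$. Apply Corollary~\ref{cor:list} to $H-Y$ with terminals $T\cup V(Y)$, simultaneously for the domains $U_X$ and $U_{X_s}$. It suffices to try the deletion sets $Z$ that are unions of a listed set and a subset of $Y$. For each of them, compare the two admissible solution sets of $H-Z+E$ after projecting to the ports in $T$. This is linear algebra.
\end{proof}

\begin{theorem}\label{thm:adm}
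We can compute a bounded set $X$ such that, for every deletion set $Z$, if $H-Z+E$ is consistent over $R_1$ then it has an $X$-admissible solution.
\end{theorem}
\begin{proof}
Remove all links and insert them one at a time. This does not affect pieces or floors. We maintain the desired set $X$. For each port $p$, we also maintain a set $X_p$ that replaces all witnesses of the system $H^\circ$, with no side equations and with terminal set $\{p\}$. Admissibility in $H^\circ$ implies admissibility in $H$, whose floors are no higher.

Without links, the heads are determined by the other variables and impose no conditions, so clusters are independent. Let $\mathcal L$ be the polynomial-size list of the sets
\[\cov(y_1,1,0)\cup\dots\cup\cov(y_r,r,0),\]
computed in $H^\circ$ for all tuples of variables. For a flexible piece of $H^\circ-Z$, choose each $y_i$ in it with floor zero at $i$. For the corresponding member of $\mathcal L$, every homogeneous $K$-solution on this piece that is integral at $i$ is admissible at $i$. The value at a port depends on only one cluster, and all other clusters can be set to zero. So Lemma~\ref{lem:shrink}, applied to $\mathcal L$, initializes $X_p$.

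To initialize $X$, apply Lemma~\ref{lem:shrink} to $H$ and each $E'\subseteq E$, with the list $\{X_E\cup Y:Y\in\mathcal L\}$, and take the union of the results. Consider a solution of $H-Z+E$ and a cluster with side equations $E'$. By Lemma~\ref{lem:corner}, at each place its reduction on the cluster is the sum of an integral corner and an integral homogeneous solution. So its restriction to the cluster gives a witness for $E'$ that is admissible for a member of the list. Each cluster therefore has an $X$-admissible solution, as required.

Now insert a link $p'=p''$. By Lemma~\ref{lem:elim}, applied to the module of admissible solutions, every solution of the old $H^\circ-Z$ agrees on $\{p,p',p''\}$ with an $(X_p\cup X_{p'}\cup X_{p''})$-admissible one. So this union can serve as the new $X_p$.

Next let $\varphi$ solve the new $H-Z+E$, and let $\psi$ be an $X$-admissible solution of the old system. Then $\varphi-\psi$ solves the old $H^\circ-Z$. It agrees on $\{p',p''\}$ with an $(X_{p'}\cup X_{p''})$-admissible solution $\delta$. The assignment $\psi+\delta$ shows that $X\cup X_{p'}\cup X_{p''}$ can serve as the new $X$.

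After each insertion, apply Lemma~\ref{lem:shrink} to each of these sets. Their sizes then remain bounded independently of the number of links.
\end{proof}

\subsection{The Algorithm and Its Correctness}\label{ssec:final}

Let $T=V(E)$. The algorithm is as follows.
\begin{enumerate}
\item Compute $X$ by Theorem~\ref{thm:adm}. Compute a bounded $X^*\supseteq X$ that contains a complete set for $T\cup V(X)$ in $H-X$ with domains $U_X$, and a complete set for $T$ in $\bar H$. Put $T'=T\cup V(X^*)$.
\item Let $\cA$ consist of the family of Lemma~\ref{lem:pattern} for $H-X$, the domains $U_X$ and the set $X^*\setminus X$, together with the flexible $X^*$-pieces that meet $T'$. All these sets are connected supports of solutions of $H-X^*$ over $R_1$, so $\cA$ is laminar. Fix a nonzero $K$-solution $\beta_A$ on each of the flexible pieces $A$.
\item Guess $Z_0=Z\cap X^*$ and a pattern $\cP$. Discard the guess unless the module $P(\cP)$, formed from the family of Lemma~\ref{lem:pattern}, has a member that satisfies $X^*\setminus Z_0$ and $E$ over $R_1$.
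\item For each label $\lambda=(A,B)$ with $A$ a flexible piece, introduce an unknown $q_\lambda\in K$. Give $t\in B$ the value $q_\lambda\beta_A(t)$, and all other terminals the value zero. Let $\mathcal Q$ be the set of tuples $q$ for which these values satisfy $X^*\setminus Z_0$ and the $R_2$-version of $E$. Discard the guess if $\mathcal Q$ is empty.
\item For any two such labels $\lambda=(A,B)$ and $\mu=(A',B')$, possibly equal, and any $x\in A$ and $y\in A'$, add the request $(\lambda,x,\mu,y)$ if no $q\in\mathcal Q$ has both $q_\lambda\beta_A(x)$ and $q_\mu\beta_{A'}(y)$ in $R_2$.
\item Solve \textsc{Nested Pair Cut} on $H-X^*$ with budget $k-|Z_0|$. If it has a solution $Z'$, return $Z_0\cup Z'$. If all guesses fail, reject.
\end{enumerate}
There are boundedly many guesses. After $q$ is eliminated over $K$, each test in step~5 is a linear system over $R_2$. By Lemma~\ref{lem:npc}, the running time is fpt.

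\begin{lemma}
The algorithm finds a deletion set $Z$ with $H-Z+E$ consistent over $R_1$ and $R_2$ whenever one exists, and it rejects otherwise.
\end{lemma}
\begin{proof}
Let $Z$ be such a set, and consider the guess given by $Z\cap X^*$ and the pattern of $Z$. It passes step~3 by Theorem~\ref{thm:adm} and Lemma~\ref{lem:pattern}. Take a solution over $R_2$, and set it to zero on the $Z$-pieces that miss $T$. On the other pieces it is determined by its values on $T$. By completeness in $\bar H$, it is therefore supported on flexible $X^*$-pieces. It equals $q_\lambda\beta_A$ on each $C_Z(\lambda)$, for some $q\in\mathcal Q$. So the guess passes step~4, and $Z\setminus X^*$ fulfils all requests.

Conversely, let $Z$ be returned. Its pattern refines $\cP$, so Lemma~\ref{lem:pattern} gives consistency over $R_1$. For each $q\in\mathcal Q$, assign $q_\lambda\beta_A$ on $C_Z(\lambda)$ for the labels of step~4, and zero elsewhere. This is a $K$-solution of the system over $R_2$.

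Fix a maximal ideal $\mathfrak m$ of $R_2$, and consider the conditions that the individual values lie in the discrete valuation ring $(R_2)_{\mathfrak m}$. Since the requests are fulfilled, any two of these conditions can be met by some $q\in\mathcal Q$. The set $\mathcal Q$ is defined by two-variable equations over a field, so it is a product of points and lines. Each condition is vacuous or confines the parameter of one line to an $\mathfrak m$-adic ball. Finitely many pairwise intersecting balls have a common point. Thus the system is consistent over every $(R_2)_{\mathfrak m}$, and hence over $R_2$.
\end{proof}

This completes the algorithmic part of Theorem~\ref{thm:main}.

\section{Hardness Results}\label{sec:hard}

We treat the two conditions of Theorem~\ref{thm:main} separately. Crisp equations are implemented by giving them weight $k+1$.

\subsection{Rings That Are Not Laminar}

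An instance of \textsc{Split Paired Cut} consists of disjoint graphs $G_1,G_2$ with vertices $s_i,t_i\in V(G_i)$, an integer $k$, and disjoint pairs of edges, each with one edge from either graph. The question is whether the union of at most $k$ pairs separates $s_i$ from $t_i$ for both $i$. This problem is W[1]-hard~\cite[Section~6.2]{source}. Our reduction generalizes the gadget used there.

\begin{theorem}
If $R$ is not laminar, then $\ML(R)$ is W[1]-hard.
\end{theorem}
\begin{proof}
A walk from $(0,1)$ to $(1,0)$ in the ratio graph gives a simple system that is a path $x_0,\dots,x_m$, and two solutions $\varphi,\psi$ without a common zero such that $\varphi(x_0)=\psi(x_m)=0$. Choose such a configuration with $m$ minimum. Then $m\ge2$, and neither solution has any further zero.

Let $I_1$ be the ideal of values at $x_0$ of solutions of the subpath $x_0,x_1$ that vanish at $x_1$. Let $I_2$ be the ideal of values at $x_m$ of solutions of the subpath $x_1,\dots,x_m$ that vanish at $x_1$. If $\varphi(x_m)\in I_2$, as shown by a solution $\chi$, then $\chi$ and $\varphi-\chi$ form a shorter configuration. So $\varphi(x_m)\notin I_2$, and similarly $\psi(x_0)\notin I_1$.

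Use the vertices of $G_1$ and $G_2$ as variables. Add the crisp equations $s_1=\psi(x_0)$, $s_2=\varphi(x_m)$, $t_1=0$ and $t_2=0$. Unpaired edges become crisp equalities. For a pair $\{u_1w_1,u_2w_2\}$, add two crisp copies of the path, one with $(x_0,x_m)=(u_1,u_2)$ and one with $(x_0,x_m)=(w_1,w_2)$. Join the two copies of $x_1$ by an equality of weight one.

If this equality holds, then $u_i\equiv w_i$ modulo $I_i$ for $i=1,2$. So the pairs whose equalities are deleted separate $s_i$ from $t_i$ in both graphs. Conversely, given such pairs, assign the value of $s_i$ to all vertices still reachable from $s_i$, and zero to the other vertices. Extend this to each copy of the path by one of $0$, $\varphi$, $\psi$ and $\varphi+\psi$. Only the equalities of the chosen pairs can fail.
\end{proof}

\subsection{Rings with a Bad Non-Maximal Prime}

In \textsc{Triple Multicut} we are given a graph, triples of vertices and an integer $k$. We must delete at most $k$ edges so that no triple lies within one component. This is \textsc{Edge Steiner Multicut} with terminal sets of size at most three (we allow repeated vertices in a triple), and it is W[1]-hard~\cite[Theorem~1.3]{steiner}.

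\begin{theorem}
If $R$ is as in Theorem~\ref{thm:main} and violates (ii), then $\ML(R)$ is W[1]-hard.
\end{theorem}
\begin{proof}
After enlarging the offending prime if necessary, we have a prime $\fp$ such that $D=R/\fp$ has dimension one and $\fp R_\fp\ne0$. A bar now denotes reduction modulo $\fp$. By Nakayama's lemma, $\fp R_\fp/\fp^2R_\fp$ admits a nonzero linear functional. Clearing denominators gives an $R$-linear map $\delta:\fp\to D$ and an element $\varepsilon\in\fp$ with $g=\delta(\varepsilon)\ne0$. For $\pi\notin\fp$, applying $\delta$ shows that
\begin{equation}\label{eq:delta}
\pi u=\varepsilon w\quad\text{implies}\quad \bar u=0\ \text{ and }\ g\bar w\in\bar\pi D.
\end{equation}

The domain $D$ is finitely generated over a subring $\Lambda$ equal to $\ZZ$, $\FF_p[t]$ or $\QQ[t]$. We lift elements of $\Lambda$ to $R$ as polynomials in a fixed lift of $t$. Fix $\lambda\in\Lambda\setminus\{0,-1\}$. By generic freeness, only finitely many primes of $\Lambda$ become units in $D[1/g]$. Exclude these and the divisors of $\lambda(\lambda+1)$. For an instance with $n$ triples, choose non-associated primes $\pi_1,\dots,\pi_n$ among the rest. This takes polynomial time: use the first prime numbers, the first monic irreducible polynomials, or polynomials $t-j$. Put
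\[a_j=\lambda\pi_j,\qquad b_j=\pi_j+\varepsilon,\qquad \Pi_j=\prod_{m\ne j}a_mb_m(a_m+b_m).\]
These elements have polynomial size. Turn each edge into an equality of weight one. For the $j$th triple $(x,y,z)$, use crisp equations with fresh variables to require
\[x\in(a_j),\qquad y\in(b_j),\qquad z\in a_j\Pi_j+(a_j+b_j).\]

No element satisfies all three conditions. Omit the index, and suppose that $au=bw=a\Pi+(a+b)s$. Then
\[\pi(\lambda u-w)=\varepsilon w,\qquad \pi\bigl(\lambda(u-\Pi)-(\lambda+1)s\bigr)=\varepsilon s.\]
By~\eqref{eq:delta}, we have $\lambda\bar\Pi=\bar w-(\lambda+1)\bar s$ and $g\bar w,g\bar s\in\pi D$. Thus $g\lambda\bar\Pi\in\pi D$. The elements $\lambda\bar\Pi$ and $\pi$ are coprime in $\Lambda$, so $g\in\pi D$. This contradicts the choice of $\pi$. Hence the deleted equalities split every triple.

Conversely, suppose that a set of edges splits every triple, and consider a remaining component. For each $j$, it is subject to at most two of the three conditions. These are met by $\Pi_jw_j$ for some $w_j\in\{0,a_j,-b_j\}$. Give all its vertices the value $\sum_j\Pi_jw_j$. For $m\ne j$, all three moduli of the $j$th triple divide $\Pi_m$, so every condition is satisfied.
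\end{proof}

Theorem~\ref{thm:main} follows.

\section{Conclusions and Discussion}\label{sec:end}

Over finitely generated algebras, $\ML$ has only two sources of hardness. A single equation may carry two independent cuts, or the ring may provide arbitrarily many independent triples of incompatible congruences. When neither occurs, the problem is fixed-parameter tractable, even in the presence of singularities, nilpotents and infinite residue fields.

We have not improved the running time for the rings treated in~\cite{source,journal,modular}. Our bounds involve iterated exponentials and Ramsey numbers, and the degree of the polynomial may depend on $R$. It would be interesting to know whether every tractable case admits a running time of $2^{k^{O(1)}}n^{O(1)}$.

Two further questions lie outside our methods. The ring is fixed throughout, so we do not know whether $\ML(\ZZ/p^d\ZZ)$ is fixed-parameter tractable in $k$ alone when $d$ is part of the input. Also, the second hardness proof needs infinitely many maximal ideals. For Noetherian rings that are not finitely generated, such as $\ZZ_{(2)}[x]/(x^2)$, condition (ii) may have to be replaced by a different one.

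\end{document}
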